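# Dynamical random walks on the integers: a sharp criterion for the central limit theorem, and the other limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle moves on ℤ according to an internal state, which is driven by expanding maps chosen independently at each site. Dolgopyat and Karagulyan proved a central limit theorem for small perturbations of a homogeneous system with a drift. We replace the smallness and drift assumptions by an ellipticity condition, which holds for their Model B and requires no Markov structure. Under this condition we give a necessary and sufficient criterion for the central limit theorem, and prove quenched and annealed invariance principles whenever it is met. We also obtain criteria for recurrence and for positive speed, Sinai's law, and the Kesten–Kozlov–Spitzer laws.

## 1. Introduction

### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\mathcal E$ be a finite set of *types*. A type $\alpha$ consists of a nonsingular map $T_\alpha:\mathbb T\to\mathbb T$ and a partition of $\mathbb T$ into two *gates* $W_\alpha^+,W_\alpha^-$. The environment $\omega\in\Omega=\mathcal E^{\mathbb Z}$ has an i.i.d. law $\mathbf P$ that gives every type positive probability. The shift on $\Omega$ is $\sigma$. Define
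$$F_\omega(x,y)=(T_{\omega_y}x,\ y\pm1)\qquad\text{for }x\in W^\pm_{\omega_y}.$$
Let $z_n$ be the second coordinate of $F_\omega^n(x,0)$, with $x$ uniform on $\mathbb T$. Its law for fixed $\omega$ is the *quenched* law $P_\omega$. The average of $P_\omega$ over $\mathbf P$ is the *annealed* law $\mathbb P$.

### 1.2 Previous results

For affine maps with Markov gates, the model includes the classical random walk in random environment, analysed by Solomon [So], Kesten, Kozlov and Spitzer [KKS], and Sinai [Si]. Their theory has been extended to Markov walks with finitely many internal states, that is, walks on a strip [BG1, BG2, Go, DG1, DG2]. Little [Lit] proved zero–one laws for nonlinear maps with Markov gates. Central and local limit theorems are known for piecewise linear Markov models in which the particle never steps back [LS, Le].

For non-Markov gates, Aimino and Liverani [AL] proved loss of memory and, under further conditions, a law of large numbers. To my knowledge, the best distributional limit theorem for $z_n$ is that of Dolgopyat and Karagulyan [DK, Theorem 1.3]. It gives quenched and annealed central limit theorems when all types are sufficiently close to one type $(\bar T,\bar W^\pm)$ with a drift, in two cases:

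- In their Model B, $\bar Tx=ax$, $|\bar W^-|<1/2$, and $a$ is sufficiently large.
- In their Model A, the geometry forces two out of any three consecutive steps to go right.

Central limit theorems for general sequential systems, such as [DL], do not by themselves control the displacement.

### 1.3 The hypothesis

Define $L^\pm_\alpha$ by $\int(L_\alpha^\pm f)\,g=\int_{W^\pm_\alpha}f\cdot g\circ T_\alpha$. For $f\ge0$ call $|f|=\int f$ its *mass*. Given a cone $\mathcal C$, write $f\preceq g$ if $g-f\in\mathcal C$.

**Condition (C).** There are $\eta>0$ and a closed convex cone $\mathcal C\subset BV(\mathbb T)$ of nonnegative functions, containing $\mathbf 1$, such that for all $f\in\mathcal C$ and $\alpha\in\mathcal E$,
$$\|f\|_{BV}\le\eta^{-1}|f|,\qquad f\preceq\eta^{-1}|f|\mathbf 1,\qquad L_\alpha^\pm f\succeq2\eta|f|\mathbf 1 .$$

**Proposition 1.** Suppose the gates are arcs and the maps are $C^2$, with $|T_\alpha'|\ge\gamma_\alpha>1$ and $|T_\alpha''|\le D|T_\alpha'|^2$. Then (C) holds in each of the following cases.

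(a) $\dfrac{2}{\gamma_\alpha\inf L^\pm_\alpha\mathbf 1}+\dfrac D2<1$ for all $\alpha$ and both signs.

(b) All gates have length at least $w$, and all $\gamma_\alpha$ exceed a constant $\gamma_0(w,D)$.

For an affine map of slope $a$, case (a) says that $a|W^\pm|\ge3$. Neither case requires the types to be close to each other.

### 1.4 New results

For $a<b$, let $c^+_{a,b}(\omega)$ be the probability that a walker started at $a$ with uniform internal state steps right and reaches $b$ before returning to $a$. Let $c^-_{a,b}$ be the corresponding probability of crossing from $b$ to $a$. Put
$$\rho_n=c^-_{0,n}/c^+_{0,n}.$$

**Theorem 2.** Under (C), the following are equivalent.

(i) For some constants $b_n$, the sequence $(z_n-b_n)/\sqrt n$ converges under $\mathbb P$ to a nondegenerate normal law.

(ii) Either $\mathbf E\rho_n^2\to0$, or $\mathbf E\rho_n^{-2}\to0$, or $\sup_{n,\omega}|\log\rho_n|<\infty$.

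(iii) Both invariance principles hold. That is, there are $v\in\mathbb R$ and centerings $b_n(\omega)$ such that
$$\frac{z_{\lfloor nt\rfloor}-vnt}{\sqrt n}\ \text{ under }\mathbb P,\qquad\frac{z_{\lfloor nt\rfloor}-b_{\lfloor nt\rfloor}(\omega)}{\sqrt n}\ \text{ under }P_\omega\text{ for a.e. }\omega,$$
converge to Brownian motions with positive nonrandom variances.

This follows from a classification.

**Theorem 3.** Assume (C). There is a Hölder function $\varphi$ on $\Omega$ such that the *potential*, defined by $V(0)=0$ and $V(y+1)-V(y)=\varphi(\sigma^y\omega)$, satisfies $\sup_{n,\omega}|\log\rho_n-V(n)|<\infty$. The limit $\Lambda(t)=\lim n^{-1}\log\mathbf E\rho_n^t$ exists for all real $t$. Put $\lambda=\mathbf E\varphi$.

1. Almost surely, $z_n\to+\infty$ if $\lambda<0$, $z_n\to-\infty$ if $\lambda>0$, and the walk is recurrent if $\lambda=0$.

2. Let $\lambda=0$.
   - (a) If $V$ is uniformly bounded, both invariance principles hold with $v=b_n=0$.
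   - (b) Otherwise $z_n/\log^2n$ converges under $\mathbb P$ to a positive multiple of Sinai's limit variable.

3. Let $\lambda<0$ and $s=\sup\{t>0:\Lambda(t)<0\}\in(0,\infty]$. Then $z_n/n\to v$ almost surely, where $v$ is constant, and $v>0$ exactly when $s>1$.
   - (a) If $s>2$, both invariance principles hold.
   - (b) If $s=2$, then $(z_n-vn)/B_n\Rightarrow\mathcal N(0,1)$ under $\mathbb P$, with $B_n$ of order $\sqrt{n\log n}$.
   - (c) Let $s<2$. Suppose that $\varphi$ is *nonarithmetic*: the values $V(n)$ at points with $\sigma^n\omega=\omega$, $n\geq1$, generate a dense subgroup of $\mathbb R$. Then, under $\mathbb P$,
$$\frac{z_n}{n^s}\Rightarrow\mathcal S^{-s}\ \ (s<1),\qquad\frac{z_n-d_n}{n/\log^2n}\Rightarrow-\mathcal S\ \ (s=1),\qquad\frac{z_n-vn}{n^{1/s}}\Rightarrow-\mathcal S\ \ (1<s<2).$$
   Here $\mathcal S$ is a nondegenerate $s$-stable variable, totally skewed to the right, and $d_n\sim cn/\log n$ with $c>0$.

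The case $\lambda>0$ follows by reflection, which replaces $\Lambda(t)$ by $\Lambda(-t)$. For the classical walk, nonarithmeticity is the assumption made in [KKS].

**Corollary 4.**

(a) Model B of [DK] satisfies both invariance principles as soon as $a|\bar W^-|>3$ and the perturbation is small.

(b) Let $T_\alpha x=a_\alpha x+\beta_\alpha$, and let the gates be any arcs with $a_\alpha|W^\pm_\alpha|\ge k$ for an integer $k\ge3$. Then
$$\Big|\Lambda(t)-\log\mathbf E\big(|W^-_{\omega_0}|/|W^+_{\omega_0}|\big)^t\Big|\le|t|\log\frac{k-1}{k-2}.$$
In particular, both invariance principles hold if $\mathbf E(|W^-_{\omega_0}|/|W^+_{\omega_0}|)^2<\big(\frac{k-2}{k-1}\big)^2$.

(c) Each of the regimes $s<1$, $1<s<2$ and $s>2$ contains a nonempty open set of systems, in the topology of $C^2$ maps and gate endpoints.

(d) If (C) holds, every $F_\omega$ preserves Lebesgue measure, and all gates have length $1/2$, then both invariance principles hold without centering. An example is $T_\alpha x=7(x-\beta_\alpha)$, $W_\alpha^+=[\beta_\alpha,\beta_\alpha+\frac12)$, with arbitrary $\beta_\alpha$.

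Model A of [DK] forbids two consecutive left steps. It therefore does not satisfy (C), and we do not treat it.

**Method.** The main step is a Harnack inequality for stationary solutions of the transfer operator equations (Section 3). It produces the potential and shows that the resistance formulas of the classical walk hold up to constant factors. The use of a potential follows [Si, BG2]. We also use cones as in [Liv], marked steps in the spirit of [CZ], regeneration as in [SZ], the valley argument and the environment seen from the particle as presented in [Ze], and renewal ideas from [Gol, La].

Constants $C,c,\delta>0$ and $\theta\in(0,1)$ may change from line to line and do not depend on $\omega$. We write $X\asymp Y$ if $cY\le X\le CY$. The hitting time of $y$ is $H_y$.

## 2. Cones and marked steps

**Proof of Proposition 1.** Variations, infima and suprema are essential ones. Fix a type and a sign, and drop them from the notation.

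Lift $T|_W$ to a diffeomorphism onto an interval of $\mathbb R$. Then $Lf$ is the periodization of $(1_Wf/|T'|)\circ T^{-1}$. Periodization does not increase variation, and $|(1/T')'|\le D$. Hence, for $f\ge0$,
$$\operatorname{var}Lf\le\gamma^{-1}(\operatorname{var}f+2\sup f)+D|Lf|.$$
On the circle we also have $\sup f-\inf f\le\frac12\operatorname{var}f$.

(a) Take $\mathcal C=\{f\ge0:\operatorname{var}f\le A\inf f\}$ and put $\kappa=\gamma\inf L\mathbf 1$. Since $\inf Lf\ge\kappa\gamma^{-1}\inf f$, we obtain for $f\in\mathcal C$
$$(1-D/2)\operatorname{var}Lf\le\big((2A+2)/\kappa+D\big)\inf Lf.\tag{2.1}$$
For large $A$ this gives $\operatorname{var}Lf\le(A-1)\inf Lf$. Moreover $\inf Lf\ge c|f|$. Thus $Lf-2\eta|f|\mathbf 1\in\mathcal C$ for small $\eta$.

(b) Take $\mathcal C=\{f\ge0:\operatorname{var}f\le(D+1)|f|,\ \inf f\ge\frac12e^{-D}|f|\}$. Let $f\in\mathcal C$ have mass one. Then $|Lf|\ge\frac12e^{-D}w$ and $\operatorname{var}Lf\le D|Lf|+O(1/\gamma)$.

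Cut $W$ into arcs $J$ mapped bijectively onto $\mathbb T$ and one remainder. All these arcs have length at most $1/\gamma$. Bounded distortion gives $1/|T'|\ge e^{-D}|J|$ on $J$, so
$$\inf Lf\ge e^{-D}\sum_J|J|\inf_Jf\ge e^{-D}|Lf|-O(1/\gamma).$$
For large $\gamma$, the function $Lf$ therefore satisfies both inequalities defining $\mathcal C$ with a uniform margin. Hence $Lf-2\eta\mathbf 1\in\mathcal C$ for small $\eta$.

In both cases the elements of mass one are bounded in $BV$, and $\mathbf 1$ is interior to $\mathcal C$. This gives the other two inequalities in (C). ∎

From now on assume (C), and write $L_y^\pm=L^\pm_{\omega_y}$. If the initial internal density is $f$, the probability of a finite path is the mass of the corresponding product of operators applied to $f$. Split
$$L_y^+=L^*+L_y^\circ,\qquad L^*f=\eta\Big(\int f\Big)\mathbf 1 .$$
Each of $L^*,L^\circ_y,L_y^-$ maps $f\in\mathcal C$ to a function $\succeq\eta|f|\mathbf 1$, and the three masses add up to $|f|$.

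For $f\in\mathcal C$ of mass one, the products of these operators therefore define a law $P_\omega^{y,f}$ on paths from $y$ with three kinds of steps. We call the $L^*$ steps *marked*. Forgetting the marks gives the original walk. Put $P^y_\omega=P^{y,\mathbf 1}_\omega$, and call $f$ a *state* if $|f|=1$ and $f\succeq\eta\mathbf 1$. The following facts are immediate.

**(M1)** The probability of a finite path is linear in $f$ and depends only on the types at the sites from which steps are taken. Given the path up to a positive stopping time, the future has law $P_\omega^{z,g}$. Here $z$ is the current site and the state $g$ is the normalized operator product.

**(M2)** Given the past, each kind of step has probability at least $\eta$. A marked step has probability exactly $\eta$ and resets the state to $\mathbf 1$.

**(M3)** $P_\omega^{y,f}\le\eta^{-1}P^y_\omega$ as measures. If $f$ is a state, then also $P_\omega^{y,f}\ge\eta P^y_\omega$.

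## 3. The potential

Constants in this section depend only on $\eta$, and in (3.6) also on $t$.

A *flow* on $[a,b]\subset\mathbb Z$ is a family $f_y\in\mathcal C$, $a\le y\le b$, with
$$f_y=L^+_{y-1}f_{y-1}+L^-_{y+1}f_{y+1}\qquad(a<y<b).\tag{3.1}$$
Taking masses shows that the *flux* $|L_y^+f_y|-|L^-_{y+1}f_{y+1}|$ does not depend on $y$. A flow is *balanced* if its flux is zero, and *absorbed* if $f_b=0$.

The exit time from $(a,b)$ has exponential tails by (M2). Iterating (3.1) therefore gives
$$f_y=\mathcal G_yL_a^+f_a+\mathcal G_y'L_b^-f_b\qquad(a<y<b).\tag{3.2}$$
Here $\mathcal G_y$ and $\mathcal G'_y$ are the sums of the operator products over paths in $(a,b)$ ending at $y$ and starting at $a+1$ and $b-1$, respectively. They preserve $\mathcal C$. Conversely, (3.2) defines a flow for any boundary values in $\mathcal C$. A nonzero flow is nonzero at every interior site.

By (3.2), the flux is the mass of $f_a$ that crosses to $b$, minus the mass of $f_b$ that crosses to $a$. By (C),
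$$2\eta|f|\mathbf 1\preceq L^\pm_yf\preceq\eta^{-1}|f|\mathbf 1\qquad(f\in\mathcal C).$$
So these two masses are $\asymp|f_a|c^+_{a,b}$ and $\asymp|f_b|c^-_{a,b}$. Hence every nonzero balanced flow satisfies
$$|f_a|/|f_b|\asymp c^-_{a,b}/c^+_{a,b}.\tag{3.3}$$

**Lemma 5 (Harnack inequality).** Let $f,g$ be nonzero flows on $[a,b]$ and let $k\ge1$. Suppose that both are balanced and $I_k=[a+k,b-k]$, or that both are absorbed and $I_k=[a+k,b]$. If $I_k$ meets $(a,b)$, there is $r>0$ such that
$$rg_y\preceq f_y\preceq(1+C\theta^k)\,rg_y\qquad(y\in I_k).$$

*Proof.* Put $r_0=|f_a|/|g_a|$. In the balanced case (3.3) gives $|f_b|\asymp r_0|g_b|$. In the absorbed case both of these masses vanish. By (3.2), in either case $rg\preceq f\preceq Krg$ on $I_1$, for some $r>0$ and a constant $K=K(\eta)>1$. This is the case $k=1$.

Suppose $r_-g\preceq f\preceq r_+g$ on $I_k$. Then $f-r_-g$ and $r_+g-f$ are flows on $I_k$ of the same kind as $g$, possibly zero. The case $k=1$ gives $u,u'\ge0$ such that, on $I_{k+1}$,
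$$ug\preceq f-r_-g\preceq Kug,\qquad u'g\preceq r_+g-f\preceq Ku'g .$$
Adding the upper bounds yields $u+u'\ge(r_+-r_-)/K$. The lower bounds then show that on $I_{k+1}$ the gap $r_+-r_-$ can be multiplied by $1-1/K$ without decreasing $r_-$. ∎

Let $\pi^n$ be the flow on $[-n,n]$ with boundary values $\mathbf 1/c^+_{-n,n}$ and $\mathbf 1/c^-_{-n,n}$, rescaled so that $|\pi_0^n|=1$. It is balanced. By Lemma 5, every balanced flow on $[-n,n]$ with mass one at $0$ agrees with $\pi^n$ at $y$ up to factors $1+O(\theta^{n-|y|})$, in the order $\preceq$.

Since $0\preceq h\preceq\varepsilon g$ implies $\|h\|_{BV}\le\varepsilon|g|/\eta$, each sequence $\pi^n_y$ converges. The limit $\pi$ is the unique balanced flow on $\mathbb Z$ with $|\pi_0|=1$. Define
$$V(y)=-\log|\pi_y|,\qquad\varphi=V(1).$$
Uniqueness gives $V(y+1)-V(y)=\varphi\circ\sigma^y$, and (3.1) gives $|\varphi|\le\log(1/\eta)$. As $\pi^n$ depends only on $\omega_{[-n,n]}$, changing $\omega$ outside $[-n,n]$ changes $\varphi$ by $O(\theta^n)$. Thus $\varphi$ is Hölder, and
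$$\text{changing }\omega\text{ outside }[a,b)\text{ changes }V(b)-V(a)\text{ by at most }C.\tag{3.4}$$
Applying (3.3) to $\pi$ gives
$$c^-_{a,b}/c^+_{a,b}\asymp e^{V(b)-V(a)}.\tag{3.5}$$

By (3.4) and independence, $\mathbf Ee^{tV(n+m)}\asymp\mathbf Ee^{tV(n)}\,\mathbf Ee^{tV(m)}$. Fekete's lemma, used in both directions, shows that $\Lambda(t)$ exists and that
$$\mathbf E\rho_n^t\asymp\mathbf Ee^{tV(n)}\asymp e^{n\Lambda(t)}.\tag{3.6}$$
This proves the first assertions of Theorem 3. As a pressure function, $\Lambda$ is convex and analytic, with $\Lambda(0)=0$ and $\Lambda'(0)=\lambda$ [PP, Ch. 4].

**Lemma 6 (resistance estimates).** Put $S(a,b)=\sum_{y=a}^be^{V(y)}$. Then
$$c^+_{a,b}\asymp e^{V(a)}/S(a,b),\qquad c^-_{a,b}\asymp e^{V(b)}/S(a,b).\tag{3.7}$$
For a walk started at $y\in(a,b)$ in any state,
$$P(H_a<H_b)\asymp\frac{S(y,b)}{S(a,b)},\qquad P(H_b<H_a)\asymp\frac{S(a,y)}{S(a,b)}.\tag{3.8}$$
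Its expected number of visits to $y$ before $H_a\wedge H_b$ is $\asymp e^{-V(y)}\min\{S(a,y),S(y,b)\}$.

*Proof.* Let $f^b$ be the absorbed flow on $[a,b]$ with $f_a^b=\mathbf 1/c^+_{a,b}$. It has flux one. The difference $f^{b+1}-f^b$ has boundary values in $\mathcal C$ at $a$ and $b$, so by (3.2) it is a balanced flow on $[a,b]$. Its mass at $b$ is $\asymp1$, because $|L_b^+f_b^{b+1}|=1$. By (3.3) and (3.5),
$$1/c^+_{a,b+1}-1/c^+_{a,b}\asymp e^{V(b)-V(a)}.$$
Summing over $b$ and using $c^+_{a,a+1}\asymp1$ gives the first part of (3.7). The second part follows from (3.5).

Let $g$ be the expected number of visits in the statement. Decompose according to the last such visit and use (M3). This gives $P(H_a<H_b)\asymp gc^-_{a,y}$ and $P(H_b<H_a)\asymp gc^+_{y,b}$. These probabilities add up to one, so (3.7) yields the remaining claims. ∎

**Proof of Theorem 3(1).** If $\lambda<0$, the ergodic theorem gives $S(0,\infty)<\infty=S(-\infty,0)$ almost surely. By (3.8), the walk hits every $b>0$. The probability that it then returns to a fixed site tends to zero as $b\to\infty$. So $z_n\to+\infty$. The case $\lambda>0$ is symmetric.

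For $\lambda=0$ we use the standard dichotomy for Hölder functions ([PP, Prop. 4.12], [Bi, Thm. 21.1]). Either $\varphi=u\circ\sigma-u$ with $u$ Hölder, so that $V$ is bounded, or $V(\lfloor n\,\cdot\rfloor)/\sqrt n$ converges to a two-sided Brownian motion $B$ with positive variance. In neither case can $V(n)\to-\infty$ almost surely. So the shift-invariant event $\{S(0,\infty)<\infty\}$ has probability zero, and likewise on the left. By (3.8), the walk visits every site and is therefore recurrent. ∎

## 4. The recurrent case

### 4.1 Unbounded potential: proof of Theorem 3(2b)

Put $\ell=\log n$. By Skorokhod's theorem we may couple the environments, one for each $n$, so that $V(\lfloor\ell^2\,\cdot\rfloor)/\ell\to B$ locally uniformly, almost surely.

A *1-minimum* of $B$ is a point at which $B$ attains its minimum over some interval whose endpoints are both at least $1$ higher. A *1-maximum* is a 1-minimum of $-B$. These points form a discrete set and alternate [NP]. Let $\mathfrak a<0<\mathfrak d$ be consecutive 1-maxima, and let $\mathfrak b$ be the 1-minimum between them. Up to a scale factor, $\mathfrak b$ is Sinai's limit variable. Almost surely $\mathfrak b\ne0$, and the following hold:

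- $\mathfrak b$ is the unique minimizer on $[\mathfrak a,\mathfrak d]$, while $\mathfrak a$ and $\mathfrak d$ are the unique maximizers on $[\mathfrak a,\mathfrak b]$ and $[\mathfrak b,\mathfrak d]$;
- $B(\mathfrak a)$ and $B(\mathfrak d)$ exceed $B(\mathfrak b)+1$;
- $B(y)-B(x)<1$ whenever $\mathfrak a\le x\le y\le\mathfrak b$ or $\mathfrak b\le y\le x\le\mathfrak d$.

Suppose $\mathfrak b>0$, the other case being symmetric. Let $a,b,d$ be the integer parts of $\ell^2\mathfrak a,\ell^2\mathfrak b,\ell^2\mathfrak d$. By Lemma 6 there is $\delta=\delta(B)>0$ such that, for large $n$,
$$P_\omega(H_a<H_b)\le n^{-\delta},\qquad E_\omega(H_a\wedge H_b)\le n^{1-\delta},\qquad c^-_{a,b}+c^+_{b,d}\le n^{-1-\delta}.$$
So, with probability tending to one, the walk reaches $b$ before time $n$ and then stays in $(a,d)$ for $n$ further steps.

Iterating (3.1) for $\pi$ and using (M3) gives, for every time $j$ and every state $f$,
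$$P_\omega^{b,f}(z_j=y)\le C|\pi_y|/|\pi_b|=Ce^{V(b)-V(y)}.$$
For each $\varepsilon>0$, the sum of the right side over $y\in(a,d)$ with $|y-b|>\varepsilon\ell^2$ tends to zero. Hence $P_\omega(|z_n-b|>\varepsilon\ell^2)\to0$, and $z_n/\log^2n\Rightarrow\mathfrak b$. ∎

### 4.2 Bounded potential: proof of Theorem 3(2a)

Write $\varphi=u\circ\sigma-u$. Let $t_j$ be the time just after the $j$th marked step, with $t_0=0$. By (M2), the gaps $t_{j+1}-t_j$ are i.i.d. geometric, and $X_j=z_{t_j}$ is a Markov chain. Its kernel satisfies
$$p_\omega(x,y)=p_{\sigma^x\omega}(0,y-x)\le(1-\eta)^{|x-y|-1},\qquad p_\omega(x,x+1)\ge\eta .$$

*An invariant measure.* Write (3.1) as
$$\pi_y=\eta|\pi_{y-1}|\mathbf 1+L^\circ_{y-1}\pi_{y-1}+L^-_{y+1}\pi_{y+1}$$
and iterate the last two terms. Since $V$ is bounded, the remainder after $j$ iterations has mass $O(j(1-\eta)^j)$. Taking masses in the limit gives
$$|\pi_y|=\sum_x|\pi_{x-1}|\,p_\omega(x,y+1).$$
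Hence the probability measure $\mathbf Q\propto e^{-u\circ\sigma^{-1}}\mathbf P$ is stationary for the chain $\sigma^{X_j}\omega$. It is ergodic, because $p_\omega(0,1)>0$ makes every invariant set shift invariant.

*A harmonic coordinate.* For large $n$ put $h_j(y)=P^y_\omega(H_{j+n}<H_{j-n})$. If $d=n-|y-j|\ge2$, then
$$|h_j(y+1)-h_j(y)|\le C/d,\qquad\Big|\sum_xp_\omega(y,x)h_j(x)-h_j(y)\Big|\le(1-\eta)^{d-1}.\tag{4.1}$$
The second bound is the probability that $t_1\ge d$. For the first, start at $y$ and wait for the first marked step out of $y$. This step restarts the walk at $y+1$ in state $\mathbf 1$. The wait takes at most $1/\eta$ visits to $y$ on average. By (3.7), each visit starts an excursion that reaches $j\pm n$ with probability at most $C/d$.

Fix a small $\varepsilon>0$, let $m=\lfloor(1-\varepsilon)n\rfloor$, and put
$$\chi_n=\sum_{|j|\le m}\big(h_j(1)-h_j(0)\big).$$
By (4.1), $|\chi_n|\le C/\varepsilon$. By stationarity and (3.8), for large $n$,
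$$\mathbf E\chi_n=\mathbf E\big[h_0(m+1)-h_0(-m)\big]\ge1-C\varepsilon\ge\tfrac12 .$$

Let $\Sigma_y\chi$ denote the Birkhoff sums, so that $\Sigma_0\chi=0$ and $\Sigma_{y+1}\chi-\Sigma_y\chi=\chi\circ\sigma^y$. We have $\chi_n\circ\sigma^x=\sum_{|j-x|\le m}(h_j(x+1)-h_j(x))$. Therefore
$$\Sigma_y\chi_n=\sum_{|j|\le m}\big(h_j(y)-h_j(0)\big)+O(y^2/n).$$
For $|y|\le\varepsilon n/4$ this follows from (4.1). For larger $|y|$ it holds because both sums are $O(|y|)$.

The second part of (4.1) now gives $\sum_yp_\omega(0,y)\Sigma_y\chi_n\to0$ uniformly. This expression is a bounded linear function of $\chi_n\in L^2(\mathbf P)$. So any weak limit point $\chi$ of $(\chi_n)$ is bounded and satisfies
$$\mathbf E\chi\ge\tfrac12,\qquad\sum_yp_\omega(0,y)\Sigma_y\chi=0\quad\text{a.s.}$$

*Conclusion.* For almost every $\omega$, the process $\Sigma_{X_j}\chi$ is a martingale whose increments have uniformly exponential tails. By the ergodic theorem for $\mathbf Q$, the averages of its conditional variances converge to a constant. This constant is at least $\eta\,\mathbf E_{\mathbf Q}\chi^2>0$. So the martingale invariance principle [HH, Ch. 4] applies.

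Since $\Sigma_y\chi=y\,\mathbf E\chi+o(|y|)$, the invariance principle passes to $X_j$. It passes to $z_n$ because $t_j/j\to1/\eta$ and $\max_{j\le n}(t_{j+1}-t_j)=O(\log n)$ almost surely. Averaging over $\omega$ gives the annealed statement. ∎

## 5. Regeneration

In Sections 5–7 we assume $\lambda<0$. Then $\Lambda<0$ on $(0,s)$. If $s<\infty$, then $\Lambda(s)=0$ and $\Lambda'(s)>0$. We work on the full measure set $\Omega_0$ on which $V(y)/y\to\lambda$ as $|y|\to\infty$. Put
$$R=S(0,\infty),\qquad R_y=R\circ\sigma^y,\qquad N_y=\#\{n\ge0:z_n=y\}.$$
By (3.6), $\mathbf ER^p<\infty$ for $0<p<s$.

By (3.7) and (M3), each visit to $y$ is the last one with conditional probability $\asymp1/R_y$. This probability is at most $1-\eta$, since a left step forces a return. Thus a walk started at or to the left of $y$ satisfies
$$EN_y\asymp R_y,\qquad EN_y^p\le C_pR_y^p,\qquad P(N_y\ge t)\ge c\ \text{ for }t\le R_y.\tag{5.1}$$
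The upper bounds hold for every starting site.

Take $0<p<\min(1,s)$. By (3.8) and (3.6), with the supremum over states $f$,
$$\mathbf E\sup_fP_\omega^{n,f}(H_0<\infty)\le C\,\mathbf E\min\{1,S(n,\infty)\}\le C\sum_{k\ge n}\mathbf Ee^{pV(k)}\le C\theta^n.\tag{5.2}$$

Call $y\ge1$ *fresh* if the step that first enters $y$ is marked. Call it a *regeneration level* if, in addition, the walk never returns to $y-1$. Let $Y_1<Y_2<\cdots$ be the regeneration levels and put
$$Y_0=0,\qquad\nu_i=Y_{i+1}-Y_i,\qquad\tau_i=H_{Y_{i+1}}-H_{Y_i}.$$
By (3.7), $\mathbb P(H_{-1}=\infty)>0$. Let $\bar{\mathbb P}=\mathbb P(\,\cdot\mid H_{-1}=\infty)$, and write $\nu=\nu_0$, $\tau=\tau_0$.

**Lemma 7.** Given that $y$ is a regeneration level, the translated path after $H_y$ has annealed law $\bar{\mathbb P}$ and is independent of the path before $H_y$. The pairs $(\nu_i,\tau_i)$ are independent under $\mathbb P$, and for $i\ge1$ they have the law of $(\nu,\tau)$ under $\bar{\mathbb P}$. Under both measures, $\nu$ has an exponential moment and $\tau$ has all moments of order $p<s$.

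*Proof.* By (M1), the probability of a path ending with a marked first entrance to $y$ depends only on $\omega_{<y}$. By (M2), the law of its continuation, until it hits $y-1$, depends only on $\omega_{\ge y}$. So the annealed probabilities factorize. If $y$ is a regeneration level, the earlier regeneration levels are determined by the path up to $H_y$. This proves the independence statements, once we know that $Y_1<\infty$.

Each successive level is fresh with conditional probability at least $\eta$. Let $y_1$ be the first fresh level. If the walk returns to $y_j-1$ after $H_{y_j}$, let $y_j+m_j$ be its running maximum at that time, and let $y_{j+1}$ be the first fresh level above this maximum. The first $y_j$ with no such return is a regeneration level.

Condition on the path up to $H_{y_j}$. By the factorization, a return has probability $\mathbb P(H_{-1}<\infty)<1$. By (5.2), a return with $m_j\ge n$ has probability at most $C\theta^n$. Finally, $y_{j+1}-y_j-m_j$ is conditionally dominated by a geometric variable. Hence, for small $\delta$,
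$$\mathbb E\big[e^{\delta(y_{j+1}-y_j)};\text{ return}\ \big|\text{ path up to }H_{y_j}\big]\le1-\delta .$$
Summing over $j$ shows that $\mathbb Ee^{\delta Y_1}<\infty$.

Together with (5.2), this shows that the event $A_y$ that $y$ is visited before $H_{Y_1}$ has probability at most $C\theta^{|y|}$. We have $\tau\le\sum_yN_y1_{A_y}$. For $p<p'<s$, (5.1) gives $\sup_y\mathbb EN_y^{p'}<\infty$. Hölder's inequality now gives $\mathbb E\tau^p<\infty$. The same bounds hold under $\bar{\mathbb P}\le C\mathbb P$. ∎

Put $\Theta_m=H_{Y_m}$ and $K_n=\max\{m:\Theta_m\le n\}$. When $K_n\ge1$ we have $Y_{K_n}\le z_n<Y_{K_n+1}$. So the strong law gives
$$z_n/n\to v=\bar{\mathbb E}\nu/\bar{\mathbb E}\tau\qquad\text{a.s.}\tag{5.3}$$
In particular $v>0$ if $s>1$. By (M2), $v<1$.

## 6. The invariance principles: proof of Theorem 3(3a)

Fix $2<p<s$. By Lemma 7, $\max_{i\le n}\tau_i=o(\sqrt n)$ almost surely.

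**The annealed principle.** Uniformly in $j\le n$,
$$z_j-vj=\sum_{1\le i<K_j}(\nu_i-v\tau_i)+o(\sqrt n).$$
The summands are i.i.d., centered and square integrable. They are nondegenerate, since $v<1$ and $\bar{\mathbb P}(\nu=\tau=1)>0$. Donsker's theorem and $K_n/n\to1/\bar{\mathbb E}\tau$ give the result.

**The quenched principle for hitting times.** Let $Q_k$ be the sum of the operator products over paths from $k$ stopped on first reaching $k+1$. It preserves mass. The operator $Q_k-L^*$ preserves $\mathcal C$ and multiplies mass by $1-\eta$, while $L^*$ kills functions of mean zero. So for $f,g\in\mathcal C$ of mass one,
$$Q_{k+j-1}\cdots Q_k(f-g)=(1-\eta)^j(f'-g'),\tag{6.1}$$
where $f',g'\in\mathcal C$ have mass one. Hence $\mu_k=\lim_jQ_{k-1}\cdots Q_{k-j}\mathbf 1$ exists, and $Q_k\mu_k=\mu_{k+1}$. Define
$$r_k=H_{k+1}-H_k,\qquad\bar r_k=E_\omega^{k,\mu_k}r_k,\qquad A(n)=\sum_{k=0}^{n-1}\bar r_k,\qquad g_k(f)=\sum_{j\ge k}\big(E_\omega^{k,f}r_j-\bar r_j\big).$$
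By (6.1) and (M3), we have $\bar r_k+|g_k(f)|\le Cw_k$, where
$$w_k=\sum_{j\ge k}(1-\eta)^{j-k}\big(E^j_\omega r_j^p\big)^{1/p}.$$
The sequence $(w_k)$ is stationary. It lies in $L^p(\mathbf P)$ because $H_1\le\tau$. In particular $\max_{k\le n}w_k=o(\sqrt n)$ almost surely.

Let $\xi_k$ be the state at time $H_k$. The variables
$$D_k=r_k-\bar r_k+g_{k+1}(\xi_{k+1})-g_k(\xi_k)$$
are martingale differences under $P_\omega$. Their conditional $p$th moments are at most $Cw_k^p$, which gives Lyapunov's condition.

The conditional variance of $D_k$ is a function of $(\sigma^k\omega,\xi_k)$, and it is at least $\eta^3$. Indeed, the paths "marked" and "left, right, marked" both have probability at least $\eta^3$, and they give values of $D_k$ that differ by $2$.

To average these variances, generate the path from $H_k$ to $H_{k+1}$ using i.i.d. uniform variables $\upsilon_k$, $k\in\mathbb Z$. Use a fixed enumeration of the finite step sequences that begins with the single marked step. Then $\xi_{k+1}=\mathbf 1$ whenever $\upsilon_k<\eta$. So $\xi_k$ eventually coincides with the sequence obtained by starting the recursion at the last $j<k$ with $\upsilon_j<\eta$. That sequence is a stationary function of the i.i.d. sequence $(\omega_k,\upsilon_k)$. By the ergodic theorem, the averaged conditional variances converge to a constant $\varsigma^2>0$.

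The martingale invariance principle now gives, for almost every $\omega$,
$$\big(H_{\lfloor nt\rfloor}-A(\lfloor nt\rfloor)\big)/\sqrt n\ \Rightarrow\ \text{Brownian motion with variance }\varsigma^2.\tag{6.2}$$

**Inversion.** Lemma 7 and the maximal moment inequality for the sums of $\tau_i-\nu_i/v$ give
$$\mathbb E\max_{j\le m}|H_j-j/v|^p\le Cm^{p/2}.$$
Since $A(j)=E_\omega H_j+O(w_0)$, Jensen's inequality gives the same bound with $A(j)$ in place of $H_j$. As $p>2$, stationarity and the Borel–Cantelli lemma yield
$$\max_{0\le j\le2m+1}|A(m^2+j)-A(m^2)-j/v|=o(m)\qquad\text{a.s.}$$
Add these errors over consecutive intervals between squares. For every fixed $K$ we obtain
$$A(k')-A(k)=(k'-k)/v+o(\sqrt n)\quad\text{uniformly for }0\le k,k'\le n,\ |k-k'|\le K\sqrt n.\tag{6.3}$$

Let $b_j=\max\{k:A(k)\le j\}$ and $z_j^*=\max_{i\le j}z_i$. Uniformly in $j\le n$, the quantities $A(b_j)-j$, $H_{z_j^*}-j$ and $z_j^*-z_j$ are all $o(\sqrt n)$. Thus
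$$A(b_j)-A(z_j^*)=H_{z^*_j}-A(z_j^*)+o(\sqrt n).$$
Since $\bar r_k\ge1$, (6.2) shows that $\max_{j\le n}|b_j-z_j^*|/\sqrt n$ is tight. By (6.3),
$$z_j-b_j=-v\big(H_{z_j^*}-A(z_j^*)\big)+o(\sqrt n)$$
in $P_\omega$-probability, uniformly in $j\le n$. As $z_j^*/j\to v$, the quenched invariance principle follows from (6.2), with variance $v^3\varsigma^2$. ∎

## 7. The tail of the regeneration time

**Proposition 8.** Let $s\le2$. Then $\bar{\mathbb P}(\tau\ge t)\asymp t^{-s}$ for $t\ge1$. If $\varphi$ is nonarithmetic, then $t^s\,\bar{\mathbb P}(\tau>t)$ converges to some $C_*\in(0,\infty)$.

Write $\langle x\rangle=\min(x,1)$. Steps 1 and 2 prove the first assertion. Steps 3–5 prove the second.

### Step 1. The tail of $R$

We show that
$$\mathbf P(R\ge t)\asymp t^{-s}\qquad(t\ge1).\tag{7.1}$$
Let $U(n)$ be the value of $V(n)$ after all sites outside $[0,n)$ are reset to a fixed type. It depends only on $\omega_0,\dots,\omega_{n-1}$. By (3.4),
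$$U(n)=V(n)+O(1),\qquad U(n+k)=U(n)+U(k)\circ\sigma^n+O(1).$$
For $h\ge0$ let $\kappa_h=\min\{n:U(n)>h\}$. Since $\mathbf Ee^{sU(n)}\asymp1$ and the overshoot is bounded, independence gives
$$\mathbf E\big[e^{sU(n)};\kappa_h\le n\big]\asymp e^{sh}\,\mathbf P(\kappa_h\le n).$$
By bounded convergence, $\mathbf E[e^{sU(n)};\kappa_h>n]\to0$. Hence $\mathbf P(\kappa_h<\infty)\asymp e^{-sh}$, which gives the lower bound in (7.1).

Let $\ell(h)=\#\{n\ge0:U(n)>h\}$, so that $R\asymp\int_{\mathbb R}e^h\ell(h)\,dh$. For $h\ge0$, (3.6) gives $\mathbf P(U(n)>-h)\le Ce^{sh/2}\theta^n$, and hence $\|\ell(-h)\|_3\le C(1+h)$. Restarting at $\kappa_h$ then gives $\|\ell(h)\|_3\le Ce^{-sh/3}$. By Minkowski's inequality,
$$\big\|R\,1\{\kappa_{\log t}=\infty\}\big\|_3\le C\int_{-\infty}^{\log t}e^h\|\ell(h)\|_3\,dh\le Ct^{1-s/3}.$$
Markov's inequality completes the proof of (7.1).

We also need a bound at two sites. Put $\psi_y=\langle R_y/t\rangle$. By (7.1), $\mathbf E\psi_0^q\le Ct^{-s}$ for $q\ge3$. We claim that
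$$\mathbf E\,\psi_0^3\psi_k^3\le C\big(t^{-2s}+\theta^kt^{-s}\big).\tag{7.2}$$
Write $R=S(0,k-1)+e^{V(k)}R_k$. By (3.4), up to bounded factors, $S(0,k-1)$ and $e^{V(k)}$ depend only on $\omega_{<k}$, and $R_k$ depends only on $\omega_{\ge k}$. So the first summand contributes at most $C(\mathbf E\psi_0^3)^2$. Since $\langle x\rangle^3\le x^{s/2}$, the second contributes at most
$$C\,\mathbf Ee^{sV(k)/2}\ \mathbf E\big[(R/t)^{s/2}\langle R/t\rangle^3\big]\le C\theta^kt^{-s}.$$

### Step 2. Truncated moments

Under $\bar{\mathbb P}$ we have $\tau=\sum_{0\le x<\nu}N_x$. Put
$$Z_t=\sum_{0\le x<\nu}\langle N_x/t\rangle .$$
Then $Z_t<1$ exactly when $\tau<t$, and in that case $Z_t=\tau/t$.

Let $q\ge6$, and let $\mathbf k=(k_1,\dots,k_q)$ be integers with $\min k_i=0$ and $\max k_i=k$. Define
$$I(\mathbf k,t)=\frac1{\bar{\mathbb E}\nu}\sum_{x\ge0}\bar{\mathbb E}\Big[\prod_i\langle N_{x+k_i}/t\rangle;\ \nu>x+k\Big].$$
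Expanding the power gives $\bar{\mathbb E}Z_t^q=\bar{\mathbb E}\nu\sum_{\mathbf k}I(\mathbf k,t)$. Lemma 7 gives $I(\mathbf k,t)\le C\theta^k$.

Since $\bar{\mathbb P}(\nu=1)>0$, the renewal theorem shows that the probability that $y$ is a regeneration level tends to $1/\bar{\mathbb E}\nu$. Decomposing according to the last regeneration level at or below $y$, we get
$$I(\mathbf k,t)=\lim_{y\to\infty}\mathbb E\Big[\prod_i\langle N_{y+k_i}/t\rangle;\ \text{no regeneration level in }(y,y+k]\Big].\tag{7.3}$$
Keep only six factors, including one with $k_i=0$ and another with $k_i=k$. Apply Hölder's inequality under $P_\omega$ together with (5.1), and then apply it under $\mathbf P$ together with (7.2). This gives
$$I(\mathbf k,t)\le C\big(\mathbf E\psi_0^3\psi_k^3\big)^{1/3}\big(\mathbf E\psi_0^6\big)^{2/3}\le Ct^{-s}\big(t^{-s}+\theta^k\big)^{1/3}.$$
Use this bound if $t^{-s}\le\theta^{k/2}$, and the bound $C\theta^k$ otherwise. With a new $\theta$, and with constants independent of $q$, we obtain
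$$t^sI(\mathbf k,t)\le C\theta^k,\qquad t^s\,\bar{\mathbb E}Z_t^q\le C\sum_k(k+1)^q\theta^k\le C^qq!\,.\tag{7.4}$$
In particular, $\bar{\mathbb P}(\tau\ge t)\le\bar{\mathbb E}Z_t^6\le Ct^{-s}$.

For the lower bound, let $Z'=\#\{0\le x<\nu:N_x\ge t\}$. The decomposition used for (7.3), together with (5.1) and (7.1), gives
$$\bar{\mathbb E}Z'=\bar{\mathbb E}\nu\,\lim_{y\to\infty}\mathbb P(N_y\ge t)\ge ct^{-s}.$$
As $Z'$ is an integer not exceeding $Z_t$, we have $\bar{\mathbb E}Z'^2\le\bar{\mathbb E}Z_t^6\le Ct^{-s}$. The Cauchy–Schwarz inequality now gives $\bar{\mathbb P}(\tau\ge t)\ge\bar{\mathbb P}(Z'\ge1)\ge ct^{-s}$.

### Step 3. The Green function

Start the walk at $a\le-n$ and kill it at $b>0$. Summing the operator products over paths that end at $y$ gives its *occupation density* at $y$. These densities form an absorbed flow on $[-n,b]$ with flux one. By Lemma 5, two such flows agree at $0$ up to a factor $1+O(\theta^n)$, since equality of the fluxes forces $r=1+O(\theta^n)$.

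Let $b\to\infty$. It follows that $G(\omega)=\lim_{a\to-\infty}E^a_\omega N_0$ exists. We have $G\asymp R$ by (5.1), and
$$E_\omega^{-n}N_0=G(\omega)\big(1+O(\theta^n)\big),\qquad G(\omega')=G(\omega)\big(1+O(\theta^n)\big)\ \text{ if }\omega'=\omega\text{ on }[-n,\infty).\tag{7.5}$$

The occupation densities after time $H_n$ form a balanced flow on $[-n,n]$. By Lemma 5, their masses at $1$ and $0$ have ratio $e^{-\varphi}(1+O(\theta^n))$. Before $H_n$, each of these two sites is visited at most $\eta^{-n}$ times on average. So
$$e^\varphi\,G\circ\sigma=G\big(1+O(\theta^n)\big)+O(\eta^{-n}).$$
Choosing $n$ with $\eta^{-n}\asymp\sqrt G$ gives
$$e^\varphi\,G\circ\sigma=G\big(1+O(R^{-\delta})\big).\tag{7.6}$$

### Step 4. A renewal theorem

Assume that $\varphi$ is nonarithmetic. Write $\varphi=\varphi_0+u\circ\sigma-u$, where $u$ and $\varphi_0$ are Hölder and $\varphi_0$ depends only on $\omega_{\le0}$ [PP, Prop. 1.2]. Let $V_0$ denote the Birkhoff sums of $\varphi_0$, and put $\tilde G=e^uG$. We claim that
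$$t^s\,\mathbf E[F;\tilde G>t]\ \text{ converges for every locally constant }F\ge0.\tag{7.7}$$

For complex $\zeta$ put
$$\Delta_\zeta=\tilde G^\zeta-\big(e^{\varphi_0}\tilde G\circ\sigma\big)^\zeta .$$
The following bounds are locally uniform in $\zeta$. By (7.6), $|\Delta_\zeta|\le CR^{\Re\zeta-\delta}$. If $\omega'=\omega$ on $[-n,\infty)$, then by (7.5)
$$|\Delta_\zeta(\omega)-\Delta_\zeta(\omega')|\le CR^{\Re\zeta}\min\{R^{-\delta},\theta^n\}\le C\theta^{n/2}R^{\Re\zeta-\delta/2}.$$
By (3.4), $\Omega_0$ is the product of a set of pasts $\omega_{<0}$ and a set of futures $\omega_{\ge0}$, and $R$ depends only on the future up to bounded factors. Therefore $\bar\Delta_\zeta=\mathbf E[\Delta_\zeta\mid\omega_{<0}]$ extends to a Hölder function on the space of all pasts. As an element of a fixed Hölder space, it is holomorphic in the strip $0<\Re\zeta<s+\delta/2$.

On that space consider the Ruelle operator $\mathcal T_\zeta h=\mathbf E[e^{\zeta\varphi_0}\,h\circ\sigma\mid\omega_{<0}]$. The real and complex Ruelle–Perron–Frobenius theorems [PP, Thms. 2.2 and 4.5], with analytic perturbation theory, give three facts:

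- The spectral radius of $\mathcal T_\zeta$ is at most $e^{\Lambda(\Re\zeta)}$.
- For $\zeta$ near $s$, the operator has a simple isolated leading eigenvalue $e^{\Lambda(\zeta)}$, analytic in $\zeta$.
- For real $\xi\ne0$, the point $1$ can lie in the spectrum of $\mathcal T_{s+i\xi}$ only if all periodic sums of $\xi\varphi_0$ lie in $2\pi\mathbb Z$.

Nonarithmeticity excludes the last possibility, and $\Lambda'(s)>0$. So $(I-\mathcal T_\zeta)^{-1}$ continues holomorphically across the line $\Re\zeta=s$, except for a simple pole at $s$.

For $0<\Re\zeta<s$, telescoping gives $\tilde G^\zeta=\sum_{n\ge0}e^{\zeta V_0(n)}\Delta_\zeta\circ\sigma^n$ in $L^1$. Indeed, the remainder after $n$ terms has norm $O(e^{n\Lambda(\Re\zeta)})$. If $F$ depends only on $\omega_{<m}$, it follows that
$$\mathbf E\big[F\tilde G^\zeta\big]=\sum_{n<m}\mathbf E\big[Fe^{\zeta V_0(n)}\Delta_\zeta\circ\sigma^n\big]+\mathbf E\Big[Fe^{\zeta V_0(m)}\big((I-\mathcal T_\zeta)^{-1}\bar\Delta_\zeta\big)\circ\sigma^m\Big].$$
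So for some constant $c_F$, the function $\mathbf E[F\tilde G^\zeta]-c_F/(s-\zeta)$ continues holomorphically across $\Re\zeta=s$.

We now use the Wiener–Ikehara theorem [Ko, §III.4]. It states that if $\Gamma$ is nondecreasing, the integral $\int_1^\infty t^{-w}d\Gamma(t)$ converges for $\Re w>1$, and this integral minus $c/(w-1)$ extends continuously to $\Re w=1$, then $\Gamma(t)/t\to c$. Apply it to $\Gamma(t)=\mathbf E[F\tilde G^{s+1};\tilde G\le t]$. Integration by parts then gives
$$t^s\,\mathbf E[F;\tilde G>t]=t^s\int_{(t,\infty)}x^{-s-1}d\Gamma(x)\to c_F/s .$$
This proves (7.7).

Since $\Omega$ is compact, (7.7) implies that the measures $t^s\,\mathbf P((\omega,\tilde G/t)\in\cdot)$ converge weakly on each set $\Omega\times[\varepsilon,\infty)$. Also, by (7.1),
$$t^s\,\mathbf E\big[(R/t)^q;R<\varepsilon t\big]\le C\varepsilon^{q-s}.\tag{7.8}$$
Hence $t^s\,\mathbf E\,\Phi(\omega,\tilde G/t)$ converges for every continuous $\Phi$ with $|\Phi(\omega,x)|\le C\langle x\rangle^q$, where $q\ge6$.

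### Step 5. Convergence of the moments

Fix $\mathbf k$. Until the last two paragraphs of this step, constants may depend on $\mathbf k$.

If $(y,y+k]$ contains a regeneration level, then all visits to $y$ precede $H_{y+k}$. The number of those visits is dominated by a geometric variable with parameter $\eta^k$. So, by Hölder's inequality, dropping the restriction in (7.3) changes the expectation by at most $Ct^{-1}\mathbf E\psi_0^{q-1}=O(t^{-1-s})$. By stationarity, the unrestricted expectation equals
$$\mathbf E\,E_\omega^{-y}\prod_i\langle N_{k_i}/t\rangle .$$

We claim that under $P^{-y}_\omega$, as $R\to\infty$,
$$(N_x/EN_x)_{0\le x\le k}\Rightarrow(\mathbf e,\dots,\mathbf e)\tag{7.9}$$
uniformly in $\omega$ and $y\ge0$, where $\mathbf e$ is a standard exponential variable.

Let $N^*$ count the marked steps out of $0$. Then $EN^*=\eta EN_0\asymp R$ and $P(N^*=0)\le C/R$. Each such step restarts the walk at $1$ in state $\mathbf 1$, so $N^*$ is geometric given $N^*\ge1$. Thus $N^*/EN^*\Rightarrow\mathbf e$.

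Cut the path at these steps. By (M2), the number of visits to $x$ in each piece is conditionally dominated by a geometric variable with parameter $\eta^{k+1}$. In every piece after the first, this number has the same conditional mean $a_x$. Orthogonality of martingale differences gives
$$E(N_x-a_xN^*)^2\le C(1+EN^*)\le CR.$$
Since $EN_x\asymp R$, this proves (7.9).

By (7.5) and (7.6), for $0\le x\le k$,
$$E^{-y}_\omega N_x=\tilde G\,e^{-u-V(x)}\big(1+O(\theta^y+R^{-\delta})\big).$$
Define
$$\Phi(\omega,x)=E\prod_i\big\langle x\,e^{-u(\omega)-V(k_i)}\,\mathbf e\big\rangle .$$
The functions $x\mapsto\langle\beta x\rangle$, $\beta>0$, are bounded and equicontinuous on $(0,\infty)$. So (7.9) shows that
$$E^{-y}_\omega\prod_i\langle N_{k_i}/t\rangle-\Phi(\omega,\tilde G/t)\to0\qquad(y,t\to\infty),$$
uniformly on $\{R\ge\varepsilon t\}$. This event has probability $O(t^{-s})$. On its complement both terms are controlled by (5.1) and (7.8). By Step 4, $t^sI(\mathbf k,t)$ converges as $t\to\infty$.

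By (7.4) and dominated convergence, $t^s\,\bar{\mathbb E}Z_t^q$ converges for every $q\ge6$, to a limit at most $C^qq!$. By the method of moments, the finite measures $t^sx^6\,\bar{\mathbb P}(Z_t\in dx)$ converge weakly.

Choose $x\in(0,\frac12)$ such that neither $x$ nor $2x$ is an atom of the limit. Since $Z_t=\tau/t$ whenever either is less than $1$, the quantity $t^s\,\bar{\mathbb P}(xt<\tau\le2xt)$ converges. Sum over dyadic scales, using the upper bound of Step 2 for domination. This shows that $t^s\,\bar{\mathbb P}(\tau>t)$ converges. The limit is positive by the lower bound of Step 2. ∎

## 8. Completion of the proofs

**Proof of Theorem 3(3b) and (3c).** Let $\lambda<0$ and $s\le2$. By Proposition 8 and (5.3), $v=0$ if $s\le1$. This completes the criterion for positive speed.

Put $m_n=n^s$, $n/\log n$ or $n$, according as $s<1$, $s=1$ or $s>1$. Truncation and Proposition 8 show that $\Theta_m$ has order $m^{1/s}$, $m\log m$ or $m$ in probability. So $K_n/m_n$ is tight in $(0,\infty)$. Kolmogorov's inequality for the sums of the $\nu_i$ then gives
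$$z_n=K_n\,\bar{\mathbb E}\nu+O_{\mathbb P}(\sqrt{m_n}).\tag{8.1}$$
This error is negligible on each scale in (3b) and (3c). It remains to invert the classical limit theorems for $\Theta_m$ [Fe, XVII.5], using $\{K_n\ge m\}=\{\Theta_m\le n\}$.

If $s=2$, then $\bar{\mathbb E}[\tau^2;\tau\le t]\asymp\log t$ and $t^2\,\bar{\mathbb P}(\tau>t)=O(1)$. So $\tau$ is in the domain of attraction of the normal law, with norming constants of order $\sqrt{m\log m}$. Inversion gives (3b).

In case (3c), $(\Theta_m-e(m))/m^{1/s}$ converges to a totally right-skewed stable law. Here $e(m)$ equals $0$, $m\bar{\mathbb E}(\tau\wedge m)$ or $m\bar{\mathbb E}\tau$, according as $s<1$, $s=1$ or $s>1$. For $s<1$ take $m=\lceil xn^s\rceil$, and for $s>1$ take $m=\lceil n/\bar{\mathbb E}\tau+xn^{1/s}\rceil$.

For $s=1$ we have $e'(x)\sim C_*\log x$. Define $x_n$ by $e(x_n)=n$, so that $x_n\sim n/(C_*\log n)$. Then $m=\lceil x_n+xn/\log^2n\rceil$ satisfies $(n-e(m))/m\to-C_*^2x$. In each case inversion gives the stated limit, with $d_n=x_n\bar{\mathbb E}\nu$ when $s=1$. ∎

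**Proof of Theorem 2.** By (3.6), $\mathbf E\rho_n^2\to0$ exactly when $\Lambda(2)<0$. By convexity, this means that $\lambda<0$ and $s>2$. So Theorem 3 and reflection give (ii)⇒(iii). The implication (iii)⇒(i) is trivial.

Suppose that (ii) fails. If $\lambda=0$, then $z_n/\sqrt n\to0$ in probability by Theorem 3(2b), so (i) fails. Otherwise we may assume that $\lambda<0$ and $s\le2$. For $s=2$, Theorem 3(3b) contradicts (i). For $s\le1/2$, the sequence $z_n/\sqrt n$ is tight and all its limit laws are supported on $[0,\infty)$, which also contradicts (i).

Finally let $1/2<s<2$, and suppose that (i) holds. By (8.1), there are $A>0$ and integers $m=m(n)$ with
$$\mathbb P\big(m\le K_n<m+A\sqrt n\big)\ge3/4.$$
Since $m_n\gg\sqrt n$, we must have $m\ge cm_n$. A sum of $O(\sqrt n)$ of the $\tau_i$ has order $n^{1/(2s)}$, $\sqrt n\log n$ or $\sqrt n$ in probability, according as $s<1$, $s=1$ or $s>1$. In each case this is $o(m^{1/s})$. So for some $l=o(m^{1/s})$ with $l\ge1$,
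$$\mathbb P(n-l\le\Theta_m\le n)\ge1/2 .$$
On the other hand, an interval of length $l$ misses either the point $1$ or the ray $(l+1,\infty)$. So $\tau$ lies outside any such interval with $\bar{\mathbb P}$-probability at least $cl^{-s}$. The Kolmogorov–Rogozin inequality [Pe, Ch. III] then bounds the last displayed probability by $C(ml^{-s})^{-1/2}$. This tends to zero, a contradiction. ∎

**Proof of Corollary 4.** Consider a family of $C^2$ expanding systems with arcs as gates, on which (C) holds with a common $\eta$. By the proof of Proposition 1(a), a small neighbourhood of an affine system with $a_\alpha|W_\alpha^\pm|>3$ is such a family.

On this family, probabilities of finite paths depend continuously on the system. Exit times from $(0,n)$ have uniform exponential tails, and $c^\pm_{0,n}\ge\eta^n$. So each $\rho_n$ depends continuously on the system, uniformly in $\omega$. The constants in (3.5) and (3.6) depend only on $\eta$ and $t$. Hence $\lambda$ and $\Lambda(t)$ are continuous on the family.

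(a) For the unperturbed system, Birkhoff's theorem gives $z_n/n\to1-2|\bar W^-|>0$, so $\lambda<0$. There is only one type, so $\Lambda(2)=2\lambda<0$. This inequality persists under small perturbations, and Theorem 2 applies.

(b) By (2.1), the closed cone $\{f\ge0:\operatorname{var}f\le\frac2{k-2}\inf f\}$ is invariant under all $L_\alpha^\pm$. It contains $\mathbf 1$, so it contains every $\pi_y$. Thus $\sup\pi_y/\inf\pi_y\le(k-1)/(k-2)$. Since $\pi$ is balanced,
$$e^{V(n)}\asymp\frac{|L_0^+\pi_0|}{|L_n^+\pi_n|}=\prod_{y=1}^n\frac{\int_{W^-_{\omega_y}}\pi_y}{\int_{W^+_{\omega_y}}\pi_y}.$$
The estimate for $\Lambda$ follows.

(c) Take two types with $Tx=12x$ and with $W^-=[0,\frac23)$ and $W^-=[0,\frac13)$. Give them probabilities $\varepsilon$ and $1-\varepsilon$, where $\varepsilon<1/2$. Each $\pi_y$ is then a constant function, so $\Lambda(t)=\log(\varepsilon2^t+(1-\varepsilon)2^{-t})$. Hence $s=\log_2\frac{1-\varepsilon}\varepsilon$, which takes every positive value. The three regimes are described by the open conditions $\lambda<0<\Lambda(1)$, $\Lambda(1)<0<\Lambda(2)$ and $\Lambda(2)<0$.

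(d) Here $\pi_y\equiv\mathbf 1$ is a balanced flow, so $V\equiv0$. In the example, $L_\alpha^+\mathbf 1=\frac17(3+1_{[0,1/2)})$ and $L_\alpha^-\mathbf 1=\frac17(3+1_{[1/2,1)})$ for every $\alpha$. These add up to $\mathbf 1$, and Proposition 1(a) applies. ∎
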